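\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\UU{{\mathcal U}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf The boundary Harnack principle for subordinate killed Brownian motion in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y^D$ be obtained by killing a Brownian motion when it leaves a bounded domain $D\subset\R^d$ and then changing time by an independent subordinator. We prove that the boundary Harnack principle, with the Brownian decay rate, holds for \emph{every} subordinator if and only if $D$ satisfies the classical boundary Harnack principle and conditioned Brownian motion in $D$ has bounded expected lifetime. This covers all H\"older domains, all John domains and all planar Jordan domains. We then find all bounded domains in which the spectral fractional Laplacian satisfies the boundary Harnack principle, with no rate prescribed: the classical principle must hold, and the expected lifetime may be unbounded near one boundary point, but not near two. We also prove a scale invariant Harnack inequality for $Y^D$ whose constant does not depend on the domain.
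\end{abstract}

\section{Introduction}\label{s:intro}

Let $D$ be a domain in $\R^d$, $d\ge2$, let $W$ be a Brownian motion with generator $\Delta$, and let $W^D$ be $W$ sent to a cemetery at its exit from $D$. Take an independent subordinator $S$ with Laplace exponent
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt)
$$
and potential measure $\UU=\int_0^\infty\P(S_t\in\cdot)\,dt$. The subordinate killed Brownian motion $Y^D_t=W^D_{S_t}$ has generator $-\phi(-\Delta|_D)$. The choice $\phi(\lambda)=\lambda^s$, $0<s<1$, gives the spectral fractional Laplacian. Our only standing assumption on $S$ is $\mu\ne0$, which says that $Y^D$ has jumps.

A boundary Harnack principle (BHP) states that non-negative harmonic functions which vanish on a piece of the boundary decay there at a common rate. For the usual fractional Laplacian it was proved in Lipschitz domains in \cite{Bo} and in all open sets in \cite{BKK}; see \cite{CW} for recent results on diffusions with jumps. For Brownian motion the geometry matters. The BHP holds in Lipschitz domains \cite{An,Da,Wu}, uniform domains \cite{Ai01} and H\"older domains \cite{BBB}, but it can fail in twisted H\"older domains of order less than $1/2$ \cite{BB91}.

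Functions that are harmonic for $Y^D$ in the whole of a Lipschitz domain were described in \cite{GPRSSV,SV06}. Kim, Song and Vondra\v cek \cite{KSV} treated functions that are harmonic only near a boundary point. They assumed that $D$ is $C^{1,1}$, that $\UU$ and $\mu$ have decreasing densities, and that $\phi$ and $\mu$ satisfy certain scaling and growth conditions. They obtained a scale invariant BHP in which the decay rate is the Brownian one, for every subordinator in their class. Their paper led to a theory of jump kernels that degenerate at the boundary \cite{KSV20,CKSV}, where the BHP may fail even in smooth domains. For fractional powers one can also pass to a degenerate elliptic equation in a cylinder, as in \cite{SZ}, but a general subordinator admits no such reduction.

This leaves a basic question. For which domains, and for which subordinators, does $Y^D$ inherit the boundary behavior of Brownian motion? We answer it for the BHP with constants depending on the neighborhood considered. Except in Theorem \ref{t:hi} and the lemmas used for it, $D$ is an arbitrary \emph{bounded} domain.

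Let $p(t,x,y)$, $P_t$ and $G$ be the transition density, the semigroup and the Green operator of $W^D$. We fix a ball $B_0$ with $\overline{B_0}\subset D$ and put
$$
\psi:=\1_{B_0},\qquad g:=G\psi .
$$
Up to constants $g$ does not depend on $B_0$. In a $C^{1,1}$ domain it is comparable to the distance to the boundary. By a \emph{pair} $(K,V)$ we mean an open set $V\subset\R^d$ and a compact set $K\subset V$. We will use two conditions, both of which concern only Brownian motion.

\begin{itemize}
\item[{\bf (H)}] For every pair $(K,V)$ there is $C$ such that
\begin{equation}\label{e:bhp}
f_1(x)f_2(y)\le Cf_1(y)f_2(x),\qquad x,y\in D\cap K,
\end{equation}
whenever $f_1,f_2$ are positive and superharmonic in $D$, bounded and harmonic in $D\cap V$, and tend to zero at quasi every point of $V\cap\partial D$.
\item[{\bf (L)}] The function $Gg/g$ is bounded on $D$.
\end{itemize}

Condition {\bf (H)} is the classical BHP in the formulation of Aikawa \cite{Ai08}. The ratio $Gg(x)/g(x)$ is the expected lifetime of the $g$-transform of $W^D$ started at $x$, that is, of Brownian motion conditioned to end in $B_0$. So {\bf (L)} is a weak form of the Cranston--McConnell inequality \cite{CM}. Conditions of this type are familiar from perturbation theory \cite{Mu}.

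\begin{defn}\rm
Write $\tau^Y_U:=\inf\{t\ge0:Y^D_t\notin U\}$. A Borel function $f:D\to[0,\infty)$ is \emph{regular harmonic} in an open set $U\subset D$ if $f(x)=\E_x f(Y^D_{\tau^Y_U})$ for $x\in U$. It is \emph{harmonic} in $U$ if it is regular harmonic in each relatively compact open subset of $U$.

The process $Y^D$ \emph{satisfies the BHP} if for every pair $(K,V)$ there is $C$ such that \eqref{e:bhp} holds for all $f_1,f_2$ that are regular harmonic in $D\cap V$. It satisfies the \emph{BHP with rate} $\varrho:D\to(0,\infty)$ if for every pair there is $C$ such that
$$
\frac{f(x)}{\varrho(x)}\le C\,\frac{f(y)}{\varrho(y)},\qquad x,y\in D\cap K,
$$
for all $f$ that are regular harmonic in $D\cap V$.
\end{defn}

Regular harmonicity expresses the zero boundary condition when $\partial D$ may have irregular points. The harmonic functions vanishing continuously on a piece of $\partial D$ that are studied in \cite{KSV} are regular harmonic in any smaller ball, by \cite[Lemma 5.1]{KSV}.

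Here is our first main result.

\begin{thm}\label{t:main}
For a bounded domain $D\subset\R^d$ the following are equivalent.
\begin{itemize}
\item[(a)] Conditions {\bf (H)} and {\bf (L)} hold.
\item[(b)] For every subordinator, $Y^D$ satisfies the BHP with rate $g$.
\item[(c)] $Y^D$ satisfies the BHP with rate $g$ for one subordinator such that $\E S_1=\infty$ and $\UU$ has a decreasing density.
\item[(d)] There are $T,c>0$ such that $p(T,x,y)\ge c\,g(x)g(y)$ on $D\times D$, and for each $r>0$ there is $C$ such that $p(t,x,y)\le Cg(x)g(y)$ for all $t>0$ and $|x-y|\ge r$.
\end{itemize}
If $D$ satisfies {\bf (L)}, they are also equivalent to
\begin{itemize}
\item[(e)] $Y^D$ satisfies the BHP for one subordinator such that $\UU$ has a decreasing density.
\end{itemize}
\end{thm}

In (b) the subordinator may have a drift, and its L\'evy measure may be finite, singular or compactly supported. To our knowledge this generality is new even for a ball. Some restriction on $S$ is necessary in (e), see Example \ref{ex:poisson}.

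Without {\bf (L)}, a BHP might still hold with a different rate. Our second main result decides exactly when this happens for the spectral fractional Laplacian. Call $\xi\in\partial D$ a \emph{slow point} if
$$
\limsup_{D\ni x\to\xi}\frac{Gg(x)}{g(x)}=\infty .
$$
By compactness, {\bf (L)} holds if and only if there are no slow points.

\begin{thm}\label{t:stable}
Let $D\subset\R^d$ be a bounded domain and $\phi(\lambda)=\lambda^s$, $0<s<1$. Then $Y^D$ satisfies the BHP if and only if {\bf (H)} holds and $D$ has at most one slow point. In that case the BHP holds with rate $(-\Delta|_D)^{-s}\psi$. This rate is comparable to $g$ on $D$ if and only if there is no slow point.
\end{thm}

In particular, the validity of the BHP does not depend on $s$, and it implies the classical BHP. The converse implication is true in the plane and false in every dimension $d\ge3$, see Example \ref{ex:horns}. Known results on Brownian motion now give the following.

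\begin{corollary}\label{c:domains}
\begin{itemize}
\item[(i)] If $D$ is a bounded H\"older domain of any order $\alpha\in(0,1]$, or a John domain, then $Y^D$ satisfies the BHP with rate $g$ for every subordinator.
\item[(ii)] If $d=2$, then each of (b)--(e) is equivalent to {\bf (H)}.
\item[(iii)] If $D\subset\R^2$ is bounded and simply connected, and $\Psi$ maps $D$ conformally onto the unit disc, then each of (b)--(e) is equivalent to uniform continuity of $\Psi$, and $g\asymp1-|\Psi|$. In particular (b) holds in every Jordan domain.
\end{itemize}
\end{corollary}

The constants in these results depend on $(K,V)$, and we make no claim of scale invariance for them. It cannot be expected in this generality. Among John domains with the capacity density condition, the classical scale invariant BHP holds only in uniform domains \cite{Ai04}, and some subordinate Brownian motions violate even the scale invariant Harnack inequality \cite{MM}.

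For the subordinators of \cite{KSV} our method does give a scale invariant interior estimate in every domain. Consider the following assumption.
\begin{itemize}
\item[{\bf (A)}] $b=0$, and $\UU$ and $\mu$ have decreasing densities $u(t)$ and $\mu(t)$. There is $C$ such that $u(t)\le Cu(2t)$ and $\mu(t)\le C\mu(2t)$ for $t\le1$, and $\mu(t)\le C\mu(t+1)$ for $t>1$.
\end{itemize}
It follows from hypotheses (A1)--(A3) of \cite{KSV}, by the estimates at the start of Section 2 there.

\begin{thm}\label{t:hi}
Assume {\bf (A)}. There is $C=C(d,\phi)$ such that for every open set $D\subset\R^d$, every ball $B(x_0,r)\subset D$ with $r\le1$, and every $f$ harmonic in $B(x_0,r)$ for $Y^D$,
$$
f(x)\le Cf(y),\qquad x,y\in B(x_0,r/2).
$$
\end{thm}

This removes the two geometric hypotheses, (B1) and (B2), from \cite[Theorem 3.1]{KSV}. The case $D=\R^d$ goes back to Kim and Mimica \cite{KM}.

We now describe the proofs. We stop $Y^D$ when the subordinator passes the exit time of $W$ from a set. This random time was used by Song and Vondra\v cek \cite{SV08} to compare the two orders of killing and subordination. Here it expresses a harmonic function of $Y^D$ through the joint law of the Brownian exit time and exit position, with $S$ entering only through its overshoots. The difficulty is that {\bf (H)} carries no information about time. We show that it nevertheless implies a pointwise heat kernel bound away from the diagonal, which decays exponentially under {\bf (L)}. The proof combines a pigeonhole argument along paths with the familiar technique of Caccioppoli estimates for the resolvent at complex parameters. Once this bound is available, only time averages of the overshoot laws matter, and those can be controlled for every subordinator. The single slow point in Theorem \ref{t:stable} comes from cutting a Brownian path in its middle third and using $(-\Delta|_D)^{-1}=(-\Delta|_D)^{-s}(-\Delta|_D)^{s-1}$. This factorization also underlies \cite{GPRSSV}.

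Organization of the paper: Section \ref{s:prelim} contains the overshoot formula, and Section \ref{s:hi} derives Theorem \ref{t:hi} from it. Section \ref{s:kernels} is devoted to Green function and heat kernel estimates. A Carleson estimate is proved in Section \ref{s:ce}. Theorems \ref{t:main} and \ref{t:stable} are proved in Sections \ref{s:bhp} and \ref{s:stable}. Section \ref{s:ex} contains the proof of Corollary \ref{c:domains} and two examples.

Notation: Functions on $D$ are set to zero on $\R^d\setminus D$ and at the cemetery. For open $U$ we put $\tau_U:=\inf\{t\ge0:W_t\notin U\}$, and $p^U$, $P^U_t$, $G^U$ refer to $W$ killed at $\tau_U$. Operators and their kernels share a symbol. If $\lambda_1>0$ is the first Dirichlet eigenvalue of $D$, then $G_\lambda:=\int_0^\infty e^{-\lambda t}P_t\,dt$ for ${\rm Re}\,\lambda>-\lambda_1$, and similarly for $G^U_\lambda$. We write $\overline\mu(t):=\mu((t,\infty))$. The positive constants $c,C$ may change from line to line. They may depend on $D$, $B_0$, $S$ and the parameters fixed in the statement, but never on the harmonic function or on the points involved. The symbol $\asymp$ denotes comparability up to such constants.

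\section{Preliminaries}\label{s:prelim}

For $t\ge0$ let $\sigma_t:=\inf\{a\ge0:S_a\ge t\}$, and let $O_t$ be the law of the overshoot $S_{\sigma_t}-t$. For Borel $f\ge0$ on $D$ define
$$
\Phi_f(t,w):=\int_{[0,\infty)}P_vf(w)\,O_t(dv),\qquad
f^*(w):=bf(w)+\int_0^\infty\overline\mu(v)P_vf(w)\,dv .
$$
Both vanish for $w\notin D$. In the next two lemmas $D$ can be any open set.

\begin{lemma}\label{l:overshoot}
Let $f$ be regular harmonic in a bounded open set $U\subset D$, and let $x\in U$.
\begin{itemize}
\item[(a)] If $\rho\le\tau_U$ is a stopping time of $W$, then $f(x)=\E_x\Phi_f(\rho,W_\rho)$.
\item[(b)] If $\sigma$ is a finite stopping time of $S$, then $f(x)\ge\E_x[f(Y^D_\sigma);\,\sigma\le\tau^Y_U]$.
\end{itemize}
\end{lemma}

\pf (a) Put $\sigma=\sigma_\rho$. For $a<\sigma$ we have $S_a<\rho\le\tau_U$, so $\sigma\le\tau_U^Y$. Let $S'=S_{\sigma+\cdot}-S_\sigma$ and $W'=W_{S_\sigma+\cdot}-W_{S_\sigma}$.

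Given $W$, the time $\sigma$ is a stopping time of $S$. Hence $S'$ is a copy of $S$ independent of $(W,S_\sigma)$. Given $S$, the time $S_\sigma\ge\rho$ is a function of $\rho$, so it is a stopping time of $W$. Hence $W'$ is a Brownian motion independent of $S$ and of $W$ up to time $S_\sigma$. It follows that $Y^D_\sigma$, $S'$ and $W'$ are independent, so $Y^D_{\sigma+\cdot}$ is a copy of $Y^D$ started at $Y^D_\sigma$.

The identity $f(z)=\E_zf(Y^D_{\tau^Y_U})$ holds for all $z\in D$, trivially so outside $U$. Therefore $f(x)=\E_xf(Y^D_\sigma)$. Given $S$ and the path of $W$ up to $\rho$, the mean of $f(Y^D_\sigma)$ is $P_{S_\sigma-\rho}f(W_\rho)$. Averaging over $S$ gives (a).

(b) The process restarts at $\sigma$ in the same way, and the event $\{\sigma\le\tau_U^Y\}$ is determined by its path before $\sigma$. So the right side equals $\E_x[f(Y^D_{\tau^Y_U});\sigma\le\tau^Y_U]\le f(x)$. \qed

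\begin{lemma}\label{l:average}
For Borel $\chi\ge0$ on $[0,\infty)^2$,
\begin{equation}\label{e:occ}
\int_0^\infty\!\!\int\chi(t,v)\,O_t(dv)\,dt=\int\UU(da)\Big(b\chi(a,0)+\int\mu(d\ell)\int_0^\ell\chi(a+\ell-v,v)\,dv\Big).
\end{equation}
Consequently, for $\eps,T>0$, $t\ge0$ and Borel $f\ge0$,
\begin{align}
&\int_0^\infty e^{-\eps a}\Phi_f(t+a,\cdot)\,da\le\frac{f^*}{\phi(\eps)},\label{e:O1}\\
&f^*\le\frac1{\UU([0,1])}\int_0^{T+1}\Phi_f(a,\cdot)\,da+\overline\mu(T)\,Gf.\label{e:O2}
\end{align}
\end{lemma}

\pf Up to a countable set, $[0,\infty)$ is the disjoint union of the range of $S$ and the intervals $(S_{a-},S_a)$. On the range the overshoot is zero, and Lebesgue measure there is the image of $b\,da$ under $S$. For $t\in(S_{a-},S_a)$ the overshoot is $S_a-t$. The compensation formula now gives \eqref{e:occ}.

By the strong Markov property at the first passage over $c$,
$$
\int\1_{\{a\ge c\}}e^{-\eps(a-c)}\,\UU(da)\le\int e^{-\eps a}\,\UU(da)=1/\phi(\eps),\qquad c\in\R.
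$$
Apply \eqref{e:occ} to $\chi(t',v)=\1_{\{t'\ge t\}}e^{-\eps(t'-t)}P_vf(w)$ and integrate first in $a$. This gives \eqref{e:O1}.

Next take $\chi(t',v)=\1_{\{t'\le T+1\}}P_vf(w)$ and keep only $a\le1$ and $\ell-v\le T$. We get
$$
\int_0^{T+1}\Phi_f(a,\cdot)\,da\ge\UU([0,1])\Big(bf+\int_0^\infty\mu((v,v+T])P_vf\,dv\Big).
$$
Since $\overline\mu(v)\le\mu((v,v+T])+\overline\mu(T)$, \eqref{e:O2} follows. \qed

We return to a bounded domain $D$. The function $g$ is bounded, continuous, positive and superharmonic in $D$. Let $B$ be a ball with $\overline B\subset D$. Stopping at the first entrance into $\overline B$ shows that
\begin{equation}\label{e:dom}
\big(\inf_{\overline B}h\big)\,G\1_B\le Ch\quad\text{for every positive superharmonic function }h .
\end{equation}
Thus $G\1_B\asymp g$. Applying \eqref{e:dom} to the Green function in each variable gives
\begin{equation}\label{e:Glow}
G(x,y)\ge c\,g(x)g(y),\qquad x,y\in D .
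\end{equation}
The function $t\mapsto P_tg$ is decreasing, and
\begin{equation}\label{e:Pg}
g-P_Tg=\int_0^TP_t\psi\,dt,\qquad T\,P_Tg\le Gg .
\end{equation}

\begin{lemma}\label{l:life}
Condition {\bf (L)} holds if and only if $\int_0^TP_t\psi\,dt\ge cg$ for some $T,c>0$. In that case there are $\eps_0\in(0,\lambda_1)$ and $T_0\ge1$ such that $P_tg\le Ce^{-\eps_0t}g$ for all $t\ge 0$, $P_{T_0}g\le g/2$, and for every $T>T_0$,
\begin{equation}\label{e:plow}
p(t,x,y)\ge c(T)\,g(x)g(y),\qquad T_0\le t\le T,\ x,y\in D .
\end{equation}
\end{lemma}

\pf By \eqref{e:Pg}, {\bf (L)} gives $P_{T_1}g\le g/2$ for some $T_1$, that is, $\int_0^{T_1}P_t\psi\,dt\ge g/2$. Conversely, $\int_0^TP_t\psi\,dt\ge cg$ means $P_Tg\le(1-c)g$. Iteration gives the exponential bound, and integrating it gives {\bf (L)}.

Put $T_0=2T_1+1$. The kernel $p$ is bounded below on $[1,T]\times B_0\times B_0$. So the semigroup property gives $p(t,x,y)\ge cP_a\psi(x)P_{a'}\psi(y)$ for $a,a'\le T_1$ and $T_0\le t\le T$. Integrating in $a$ and $a'$ proves \eqref{e:plow}. \qed

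\section{Harnack inequality}\label{s:hi}

\noindent{\bf Proof of Theorem \ref{t:hi}.}
Let $B=B(x_0,3r/4)$. Under $\P_x$ the pair $(\tau_B,W_{\tau_B})$ has a density $\pi_x(t,w)$ with respect to the product of $dt$ and surface measure. It is the inward normal derivative of $p^B(t,x,\cdot)$ at $w$. The standard two-sided bounds for the heat kernel of a ball \cite{Zh} give, for every $N\ge1$,
\begin{equation}\label{e:pi}
c\,\chi_1(t)\le r^{d+1}\pi_x(t,w)\le C_N\,\chi_2(t),\qquad x\in B(x_0,r/2),
\end{equation}
where $\chi_1=\1_{[r^2,3r^2]}$, $\chi_2(t)=(t/r^2)^Ne^{-ct/r^2}$, and the constants depend only on $d$ and $N$. By \eqref{e:occ}, the measure $\int\chi_i(t)O_t\,dt$ has the density
$$
m_i(v)=\int_0^\infty\!\!\int_0^\infty\chi_i(a+\ell)\,u(a)\,\mu(v+\ell)\,da\,d\ell .
$$
By Lemma \ref{l:overshoot}(a), $f(x)=\E_x\Phi_f(\tau_B,W_{\tau_B})$. In view of \eqref{e:pi} it suffices to prove $m_2\le Cm_1$ for some $N$ and $C$ depending only on $d$ and $\phi$.

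Let $k$ be $u$ or one of the functions $\mu(v+\cdot)$, $v>0$. By {\bf (A)}, $k$ is decreasing and $k(t)\le Ck(2t)$ for $t\le1$, uniformly in $v$. (For $\mu(v+\cdot)$ treat $v+t\le1$ and $v+t>1$ separately.) Hence there is $N$ with $k(t)\le C(r^2/t)^Nk(2r^2)$ for $t\le r^2$. Together with monotonicity this gives
$$
\int_0^\infty e^{-ct/r^2}k(t)\,dt\le C\int_0^{r^2}k(t)\,dt,\qquad
\int_0^\infty\chi_2(t)k(t)\,dt\le C\int_{r^2}^{2r^2}k(t)\,dt .
$$
Using $(a+\ell)^N\le2^N(a^N+\ell^N)$, we bound $m_2(v)$ by a constant times the integral of $u(a)\mu(v+\ell)$ over $([r^2,2r^2]\times[0,r^2])\cup([0,r^2]\times[r^2,2r^2])$. On that set $\chi_1(a+\ell)=1$. \qed

\section{Green function and heat kernel estimates}\label{s:kernels}

For $\alpha>-\lambda_1$ consider the following property.
\begin{itemize}
\item[{\bf (G$_\alpha$)}] For every $r>0$ there is $C$ such that $G_\alpha(x,y)\le Cg(x)g(y)$ when $|x-y|\ge r$.
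\end{itemize}
If $\UU$ has a decreasing density $u$, the Green operator of $Y^D$ is $G^Y=\int_0^\infty u(t)P_t\,dt$. We put $g^Y:=G^Y\psi$. This is a positive continuous function. Since $P_t\psi\le CP_tg\le Cg$, we have for $0<\delta\le T$
\begin{equation}\label{e:gY}
g^Y\le C\,\UU([0,\delta])\,g+u(\delta)\int_0^TP_t\psi\,dt+u(T)\,g,
\end{equation}
with $C$ independent of $\delta$ and $T$. In particular $g^Y\le Cg$.

\begin{lemma}\label{l:green}
Suppose that $\UU$ has a decreasing density and $Y^D$ satisfies the BHP. Then for every $r>0$,
\begin{equation}\label{e:GY}
G^Y(x,y)\le Cg^Y(x)g^Y(y),\qquad|x-y|\ge r .
\end{equation}
If the BHP holds with rate $g$, then also $g^Y\asymp g$.
\end{lemma}

\pf The argument for \eqref{e:dom}, applied to $Y^D$, shows that $G^Y\1_B\asymp g^Y$ for every ball with $\overline B\subset D$. We may assume $r<{\rm diam}(D)$. Cover $\overline D$ by finitely many balls $K=\overline{B(z,r/4)}$ with $z\in D$. Fix one of them and put $V=B(z,r/2)$. Choose balls $B_1,B_2$ with $\overline{B_1}\subset D\cap K$ and $\overline{B_2}\subset D\setminus V$.

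If $\varphi\ge0$ is bounded and vanishes on $V$, then $G^Y\varphi$ is regular harmonic in $D\cap V$ by the strong Markov property. Apply \eqref{e:bhp} to $G^Y\varphi$ and $G^Y\1_{B_2}$, and integrate over $y\in B_1$. By symmetry of $G^Y$, for $x\in D\cap K$,
$$
G^Y\varphi(x)\le Cg^Y(x)\int_{B_1}G^Y\varphi\le Cg^Y(x)\int_D\varphi\,g^Y .
$$
Since $G^Y(x,\cdot)$ is lower semicontinuous, \eqref{e:GY} follows. If the rate is $g$, then $G^Y\1_{B_2}/g$ lies between two positive constants on $D\cap K$, which gives the last claim. \qed

\begin{lemma}\label{l:HG}
Conditions {\bf (H)} and {\bf (G$_0$)} are equivalent.
\end{lemma}

\pf The preceding proof with $u\equiv1$ shows that {\bf (H)} implies {\bf (G$_0$)}. Conversely, let $f$ be as in {\bf (H)}, and let $V'$ be a bounded open set with $K\subset V'$ and $\overline{V'}\subset V$. Then $f(x)=\E_xf(W_{\tau_{D\cap V'}})$ on $D\cap V'$, so there $f$ agrees with its balayage onto $D\cap\partial V'$. The balayage is an increasing limit of potentials $G\nu_n$ with $\nu_n$ carried by $D\cap\partial V'$. By {\bf (G$_0$)} and \eqref{e:Glow}, $G\nu_n\asymp g\int g\,d\nu_n$ on $D\cap K$. This gives \eqref{e:bhp}. \qed

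\begin{prop}\label{p:improve}
Assume {\bf (L)}, and {\bf (G$_\alpha$)} for some $\alpha\ge0$. Then {\bf (G$_{-\eps}$)} holds with $\eps=\eps_0/3$. In particular {\bf (H)} holds.
\end{prop}

\pf By Lemma \ref{l:life}, $G_{-2\eps}g\le Cg$. Let $|x-y|\ge r$. Since $\int_0^1e^{\eps t}p(t,x,y)\,dt\le CG_\alpha(x,y)$, only times $t\ge1$ matter.

Fix an integer $N\ge2$ with $2(\alpha+2\eps)\le N\eps$. Let $\Sigma$ be the set of $(t_1,\dots,t_N)\in(0,\infty)^N$ such that $t:=\sum_jt_j\ge1$ and $\max_jt_j\le2t/N$. The image of Lebesgue measure on $\Sigma$ under summation is $c_Nt^{N-1}\1_{\{t\ge1\}}dt$. Therefore, with $z_0=x$ and $z_N=y$,
$$
\int_1^\infty e^{\eps t}p(t,x,y)\,dt\le C\int_\Sigma\int_{D^{N-1}}e^{\eps t}\prod_{j=1}^Np(t_j,z_{j-1},z_j)\,dz_1\cdots dz_{N-1}\,dt_1\cdots dt_N .
$$
At each point of the domain of integration, $|z_i-z_{i-1}|\ge r/N$ for some $i$. By the choice of $N$,
$$
e^{\eps t}\le e^{-\alpha t_i}\prod_{j\ne i}e^{2\eps t_j}\quad\text{on }\Sigma .
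$$
Integrate each $t_j$ over $(0,\infty)$ and apply {\bf (G$_\alpha$)} to the $i$-th factor. We obtain the bound
$$
C\sum_{i=1}^N(G_{-2\eps})^{i-1}g(x)\,(G_{-2\eps})^{N-i}g(y)\le Cg(x)g(y).
$$
The last assertion follows from $G\le G_{-\eps}$ and Lemma \ref{l:HG}. \qed

\begin{lemma}\label{l:mv}
Assume {\bf (G$_{-\eps}$)} for some $\eps\in[0,\lambda_1)$. For $r>0$ and an integer $n\ge0$ there is $C$ with the following property. If $\Omega\subset D$ is open, $x\in\Omega$, ${\rm Re}\,\lambda\ge-\eps$, and the complex-valued function $w\in H^1_0(\Omega)$ solves $\Delta w=\lambda w$ in $\Omega\cap B(x,r)$, then
$$
|w(x)|\le C(1+|\lambda|)^{-n}g(x)\,\|w\|_{L^2(B(x,r))}.
$$
\end{lemma}

\pf Extend $w$ by zero. Let $B'\subsetneq B''\subset B(x,r)$ be balls centered at $x$, and let $\eta\in C_c^\infty(B'')$ equal $1$ on $B'$. Testing the equation with $\eta^2\overline w$ gives
$$
\|\eta\nabla w\|_2^2+\lambda\|\eta w\|_2^2=-2\int\eta\overline w\,\nabla\eta\cdot\nabla w .
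$$
Taking real parts yields $\|\eta\nabla w\|_2\le C\|w\|_{L^2(B'')}$. The identity then bounds $|\lambda|\,\|\eta w\|_2^2$ as well, so
$$
\|\nabla w\|_{L^2(B')}+(1+|\lambda|)^{1/2}\|w\|_{L^2(B')}\le C\|w\|_{L^2(B'')}.
$$
Using this $2n+1$ times on nested balls, we get
\begin{equation}\label{e:cacc}
\|w\|_{H^1(B(x,r/2))}\le C(1+|\lambda|)^{-n}\|w\|_{L^2(B(x,r))}.
\end{equation}

Now let $\eta\in C_c^\infty(B(x,r/2))$ equal $1$ on $B(x,r/4)$. Then $\eta w\in H^1_0(\Omega)$ and $(\lambda-\Delta)(\eta w)=\varphi$ in $\Omega$, where $\varphi:=-2\nabla\eta\cdot\nabla w-w\Delta\eta$. Thus $\eta w=G^\Omega_\lambda\varphi$. The function $\varphi$ vanishes on $B(x,r/4)$, and $|G_\lambda^\Omega|\le G_{-\eps}$ as kernels. Hence $|w|\le Cg\int g|\varphi|\le Cg\|\varphi\|_2$ almost everywhere in $\Omega\cap B(x,r/8)$, and at $x$ by continuity. Apply \eqref{e:cacc}. \qed

\begin{thm}\label{t:heat}
Assume {\bf (G$_{-\eps}$)} for some $\eps\in[0,\lambda_1)$. For $r>0$ and an integer $n\ge0$ there is $C$ such that
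$$
p(t,x,y)\le C(t\wedge1)^ne^{-\eps t}g(x)g(y),\qquad t>0,\ |x-y|\ge r .
$$
In particular, {\bf (H)} alone implies this bound with $\eps=0$.
\end{thm}

\pf Let $0\le\varphi\in C_c(D)$ vanish on $B(x,3r/4)$, and let ${\rm Re}\,\lambda\ge-\eps$. The function $w=G_\lambda\varphi\in H^1_0(D)$ solves $\Delta w=\lambda w$ in $D\cap B(x,r/2)$. On that set $|w|\le G_{-\eps}\varphi\le C\int g\varphi$. By Lemma \ref{l:mv},
$$
\Big|\int_0^\infty e^{-\lambda t}P_t\varphi(x)\,dt\Big|\le C(1+|\lambda|)^{-n-2}g(x)\int g\varphi .
$$
Fourier inversion on a line ${\rm Re}\,\lambda=\gamma\ge-\eps$ gives
$$
P_t\varphi(x)\le Ce^{\gamma t}(1+|\gamma|)^{-n}g(x)\int g\varphi .
$$
Take $\gamma=1/t$ if $t\le1$ and $\gamma=-\eps$ if $t>1$. Then let $\varphi$ tend to the unit mass at $y$. \qed

The last result of this section says that, under {\bf (H)}, conditioned Brownian motion reaches a fixed compact set before it travels far.

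\begin{lemma}\label{l:stay}
Assume {\bf (H)} and let $r>0$. There is a compact set $F\subset D$ such that for every $T>0$ the following hold, with $c>0$ independent of $x\in D$.
\begin{itemize}
\item[(a)] $P_t^{D\cap B(x,r)}g(x)\ge c\,g(x)$ for $0\le t\le T$.
\item[(b)] If $T'\le T$ and $P_{T'}g(x)\le g(x)/2$, then $P_t^{D\cap B(x,r)}\1_F(x)\ge c\,g(x)$ for $T'\le t\le T$.
\end{itemize}
\end{lemma}

\pf Let $F_0$ be compact with $\overline{B_0}\subset F_0\subset D$. Put $\Omega=D\setminus F_0$, $B=B(x,r/2)$ and $\rho=\tau_{\Omega\cap B}$. We claim that, if $F_0$ is large enough, then for all $x\in D$,
\begin{equation}\label{e:hitF}
\E_x[g(W_\rho);W_\rho\in F_0]\ge\tfrac34g(x).
\end{equation}
This is trivial for $x\in F_0$, so let $x\in\Omega$. Since $\psi=0$ on $\Omega$, we have $g(x)=\E_xg(W_\rho)$.

Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le g$. By Dynkin's formula, the function $w(y)=\E_y\chi(W_\rho)$ equals $\chi+G^{\Omega\cap B}\Delta\chi$. It lies in $H^1_0(\Omega)$, is harmonic in $\Omega\cap B$, and satisfies $0\le w\le g$. Lemma \ref{l:mv} gives $w(x)\le Cg(x)\|g\|_{L^2(\Omega)}$ with $C$ independent of $F_0$. Choose $F_0$ so that $C\|g\|_{L^2(\Omega)}\le1/4$. Letting $\chi\uparrow g\1_\Omega$ proves \eqref{e:hitF}.

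Fix $0<\delta<(r/2)\wedge\dist(F_0,\partial D)$, and let $F$ be the closed $\delta$-neighborhood of $F_0$. With a fixed positive probability, independently of the past, $W$ stays within distance $\delta$ of $W_\rho$ during $[\rho,\rho+T]$. Since $g$ is superharmonic and bounded below on $F$, for $t\le T$,
$$
P_t^{D\cap B(x,r)}g(x)\ge\E_x[g(W_{\rho+t});\,\rho+t<\tau_{D\cap B(x,r)}]\ge c\,\P_x(W_\rho\in F_0)\ge c\,g(x).
$$
This is (a).

Under the hypothesis of (b), $\E_x[g(W_\rho);\rho>T']\le P_{T'}g(x)\le g(x)/2$. So \eqref{e:hitF} gives $\P_x(W_\rho\in F_0,\,\rho\le T')\ge cg(x)$. Keeping $W$ within $\delta$ of $W_\rho$ as before proves (b). \qed

\section{Carleson estimate}\label{s:ce}

Fix a pair $(K,V)$ and $r>0$ such that the open $5r$-neighborhood of $K$ lies in $V$. In this section and the next two we write
$$
U:=D\cap V,\quad U_j:=\{z\in D:\dist(z,K)<jr\},\quad A:=\{z\in D:r<\dist(z,K)<2r\},
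$$
and
$$
\tau:=\tau_{U_4},\qquad\omega:=\int_{U_3}g(y)\,\P_y(W_\tau\in\cdot)\,dy .
$$
If $f$ is regular harmonic in $U$, Lemma \ref{l:overshoot}(a) gives
\begin{equation}\label{e:rep}
f(y)=\E_y\Phi_f(\tau,W_\tau),\qquad y\in U_4 .
\end{equation}
The next lemma rests on a smoothed decomposition at the last visit to $A$.

\begin{lemma}\label{l:last}
Assume {\bf (H)}. Let $f$ be regular harmonic in $U$ and let $x\in D\cap K$. Suppose that $M>0$ satisfies
\begin{equation}\label{e:M}
\int_0^\infty p(a,x,z)\Phi_f(t+a,w)\,da\le Mg(z)f^*(w),\qquad z\in A,\ t\ge0,\ w\in D .
\end{equation}
Then $f(x)\le CM\int f^*\,d\omega$, with $C$ independent of $M$.
\end{lemma}

\pf For $\beta>0$ put $L_t=\beta\int_0^t\1_A(W_a)\,da$. Then $1-e^{-L_\tau}=\beta\int_0^\tau\1_A(W_a)e^{-(L_\tau-L_a)}da$. By the Markov property, for Borel $\Phi\ge0$ and $y\in U_4$,
\begin{equation}\label{e:duh}
\E_y\big[(1-e^{-L_\tau})\Phi(\tau,W_\tau)\big]=\beta\int_A\int_0^\infty p^{U_4}(a,y,z)\,\E_z\big[e^{-L_\tau}\Phi(a+\tau,W_\tau)\big]\,da\,dz .
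\end{equation}
Let $\nu(z)=\beta\,\E_z[e^{-L_\tau}f^*(W_\tau)]$. For $y=x$ and $\Phi=\Phi_f$, \eqref{e:M} bounds the right side of \eqref{e:duh} by $M\int_Ag\nu$.

Next use \eqref{e:duh} with $\Phi(t,w)=f^*(w)$, multiply by $g(y)$ and integrate over $U_3$. This gives
$$
\int f^*\,d\omega\ge\int_A\nu\,G^{U_4}(g\1_{U_3})\ge c\int_Ag\nu .
$$
The last step is Lemma \ref{l:stay}(a), since $D\cap B(z,r)\subset U_3$ for $z\in A$. Hence
$$
\E_x\big[(1-e^{-L_\tau})\Phi_f(\tau,W_\tau)\big]\le CM\int f^*\,d\omega,
$$
with $C$ independent of $\beta$. On $\{W_\tau\in D\}$ a path started at $x$ spends positive time in the open set $A$. Let $\beta\to\infty$ and use \eqref{e:rep}. \qed

Under {\bf (L)}, with $T_0$ from Lemma \ref{l:life}, define
$$
I(f):=\int_{U_4}fg+\overline\mu(T_0)\int_Dfg .
$$

\begin{thm}[Carleson estimate]\label{t:carleson}
Assume {\bf (H)} and {\bf (L)}, and let $S$ be any subordinator. There is $C$ such that $f\le C\,I(f)\,g$ on $D\cap K$ for every $f$ that is regular harmonic in $U$.
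\end{thm}

\pf Let $x\in D\cap K$. By Lemma \ref{l:HG}, Proposition \ref{p:improve} and Theorem \ref{t:heat}, there is $\eps>0$ with $p(a,x,z)\le Ce^{-\eps a}g(x)g(z)$ for $z\in A$. By \eqref{e:O1}, condition \eqref{e:M} holds with $M=Cg(x)$. So it suffices to prove $\int f^*d\omega\le CI(f)$.

We estimate the two terms of \eqref{e:O2} with $T=T_0$. Since $Gf$ is excessive for $W^D$, {\bf (L)} gives
$$
\int Gf\,d\omega\le\int_Dg\,Gf=\int_Df\,Gg\le C\int_Dfg .
$$
It remains to show that
\begin{equation}\label{e:goal}
\int_{U_3}g(y)\,\E_y\int_0^{T_0+1}\Phi_f(t,W_\tau)\,dt\,dy\le C\int_{U_4}fg .
\end{equation}
We cover $[0,T_0+1]$ by $[0,\tau]$ and $[\tau,\tau+T_0+1]$.

By \eqref{e:rep} and the Markov property,
$$
\E_y\int_0^\tau\Phi_f(t,W_\tau)\,dt=\E_y\int_0^\tau\Phi_f(\tau-a,W_\tau)\,da=G^{U_4}f(y).
$$
Moreover $\int g\,G^{U_4}f\le\int_{U_4}f\,Gg\le C\int_{U_4}fg$. This handles the first interval.

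For $0\le a\le T_0+1$, we use \eqref{e:rep}, the Markov property at time $a$, the symmetry of $P_a^{U_4}$ and Lemma \ref{l:stay}(a):
\begin{align*}
\int_{U_4}fg&\ge\int_{U_4}g(y)\,\E_y[\Phi_f(\tau,W_\tau);\tau>a]\,dy
=\int_{U_4}P_a^{U_4}g(z)\,\E_z\Phi_f(a+\tau,W_\tau)\,dz\\
&\ge c\int_{U_3}g(z)\,\E_z\Phi_f(a+\tau,W_\tau)\,dz .
\end{align*}
Integration in $a$ handles the second interval, and \eqref{e:goal} follows. \qed

\section{Boundary Harnack principle for general subordinators}\label{s:bhp}

We first prove the matching lower bound. The set $U$ need not be connected, and this is where the assumption $\mu\ne0$ is used.

\begin{prop}\label{p:lower}
Assume {\bf (H)} and {\bf (L)}, and let $S$ be any subordinator. There is $c>0$ such that $f\ge c\,I(f)\,g$ on $D\cap K$ for every $f$ that is regular harmonic in $U$.
\end{prop}

\pf Let $y\in D\cap K$. By Lemma \ref{l:stay}, for every $T>T_0$ we have on $U_4$
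\begin{equation}\label{e:stay}
P_t^Ug\ge cg\quad(0\le t\le T),\qquad P^U_t\1_F\ge cg\quad(T_0\le t\le T).
\end{equation}
Choose $\ell_0>0$ with $\overline\mu(\ell_0)>0$. The number of jumps of $S$ larger than $\ell_0$ before time $1$ is an unbounded random variable. So for large $T$ the following event has positive probability: $S_1\le T$, and for some $a\in(0,1)$,
$$
S_{a-}\ge T_0,\qquad S_a-S_{a-}\ge\ell_0,\qquad S_1-S_a\ge T_0 .
$$
Fix such a path of $S$. If $W$ stays in $U$ during $[0,S_{a-}]\cup[S_a,S_1]$ and in $D$ in between, then $\tau^Y_U\ge1$. The kernel $p$ is bounded below on $[\ell_0,T]\times F\times F$. Hence the conditional mean of $f(Y^D_1)\1_{\{\tau_U^Y\ge1\}}$ is at least
$$
P^U_{S_{a-}}P_{S_a-S_{a-}}P^U_{S_1-S_a}f(y)\ge c\,P^U_{S_{a-}}\1_F(y)\int_Uf\,P^U_{S_1-S_a}\1_F\ge c\,g(y)\int_{U_4}fg .
$$
By Lemma \ref{l:overshoot}(b), $f(y)\ge c\,g(y)\int_{U_4}fg$.

Suppose now that $\overline\mu(T_0)>0$. Let $\sigma$ be the time of the first jump of $S$ larger than $T_0$, and take $T$ with $\P(S_\sigma\le T)>0$. By Lemma \ref{l:overshoot}(b), \eqref{e:plow} and \eqref{e:stay},
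$$
f(y)\ge\E\big[P^U_{S_{\sigma-}}P_{S_\sigma-S_{\sigma-}}f(y);\,S_\sigma\le T\big]\ge c\,g(y)\int_Dfg .
$$
Adding the two bounds completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
Theorem \ref{t:carleson} and Proposition \ref{p:lower} show that (a) implies (b). A stable subordinator shows that (b) implies (c), and (c) trivially implies (e).

\emph{{\bf (L)} and (e) imply (a).} The density $u$ is positive, because it is decreasing and $\UU$ has infinite mass. Choose $0<a<a'$ with $\theta:=\P(a\le S_1\le a')>0$. From $\UU\ge\UU*\P(S_1\in\cdot)$ we get $u(t)\ge\theta u(t-a)$ for almost every $t>a'$. Hence $u(t)\ge ce^{-\alpha t}$ for some $\alpha\ge0$, so $G_\alpha\le CG^Y$. Lemma \ref{l:green} and $g^Y\le Cg$ now give {\bf (G$_\alpha$)}. Proposition \ref{p:improve} gives {\bf (H)}.

\emph{(c) implies (a).} By Lemma \ref{l:green}, $g^Y\ge c_0g$ for some $c_0>0$. Also $\lim_{t\to\infty}u(t)=\lim_{\lambda\downarrow0}\lambda/\phi(\lambda)=1/\E S_1=0$. Choose $\delta$ small and $T$ large, so that the first and last terms on the right of \eqref{e:gY} add up to at most $c_0g/2$. Then $\int_0^TP_t\psi\,dt\ge cg$, and Lemma \ref{l:life} gives {\bf (L)}. The previous paragraph now applies.

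\emph{(a) is equivalent to (d).} That (a) implies (d) follows from \eqref{e:plow} and Theorem \ref{t:heat}. Assume (d). The lower bound gives $P_{T+a}\psi\ge cg\int gP_a\psi\ge cg$ for $a\in[0,1]$, so {\bf (L)} holds by Lemma \ref{l:life}. The upper bound gives {\bf (G$_1$)}, and {\bf (H)} follows from Proposition \ref{p:improve}. \qed

\section{Boundary Harnack principle for the spectral fractional Laplacian}\label{s:stable}

In this section $\phi(\lambda)=\lambda^s$. Then $u(t)=t^{s-1}/\Gamma(s)$, $\overline\mu(t)=t^{-s}/\Gamma(1-s)$ and $u*\overline\mu=1$. For $t>0$ the law $O_t$ has the density (see \cite[Chapter III]{Be})
\begin{equation}\label{e:o}
o_t(v)=\int_0^tu(a)\mu(t-a+v)\,da=\frac{\sin\pi s}{\pi}\,\frac{t^s}{v^s(t+v)} .
\end{equation}
For $\gamma\in(0,1)$ and $\beta>0$ put
$$
R_\gamma:=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}P_t\,dt,\quad
k_\beta(x,y):=\int_0^\infty\frac{p(t,x,y)}{t^{\beta}}\,dt,\quad
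g_\beta:=\int_0^\infty\frac{P_t\psi}{(1+t)^{\beta}}\,dt .
$$
Thus $G^Y=R_s=(-\Delta|_D)^{-s}$, $f^*=R_{1-s}f$ and $R_{1-s}R_s=G$. The jump kernel of $Y^D$ is a constant multiple of $k_{1+s}$. We have
\begin{equation}\label{e:Rg}
R_\gamma g\le C(g+Gg),\qquad g^Y=R_s\psi\asymp g_{1-s}.
\end{equation}
The first bound follows by splitting the integral at $t=1$. For the second, $\psi\le C\int_0^1P_a\psi\,da$ gives $\int_0^1t^{s-1}P_t\psi\,dt\le C\int_0^2P_t\psi\,dt$.

\begin{prop}\label{p:nec}
If $Y^D$ satisfies the BHP, then {\bf (H)} holds and $D$ has at most one slow point.
\end{prop}

\pf Let $\Sigma=\{(a,a')\in(0,\infty)^2:a/2\le a'\le2a\}$. By the semigroup property,
$$
G(x,y)=3\iint_\Sigma\int_D\frac{p(a,x,z)\,p(a',z,y)}{a+a'}\,dz\,da\,da' .
$$
On $\Sigma$, the weight $1/(a+a')$ is comparable both to $a^{-s}(a')^{s-1}$ and to $a^{s-1}(a')^{-s}$. Let $|x-y|\ge r$. We use the first expression when $|z-y|\ge r/2$ and the second when $|z-x|\ge r/2$. Lemma \ref{l:green} and the identity $R_{1-s}g^Y=g$ give
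\begin{align*}
G(x,y)&\le C\int_{|z-y|\ge r/2}R_{1-s}(x,z)R_s(z,y)\,dz+C\int_{|z-x|\ge r/2}R_s(x,z)R_{1-s}(z,y)\,dz\\
&\le C\big(g(x)g^Y(y)+g^Y(x)g(y)\big).
\end{align*}
Since $g^Y\le Cg$, this proves {\bf (G$_0$)} and hence {\bf (H)}. Comparing with \eqref{e:Glow}, we also get
$$
\frac{g^Y(x)}{g(x)}+\frac{g^Y(y)}{g(y)}\ge c(r),\qquad|x-y|\ge r .
$$
So $g^Y/g$ has lower limit zero at no more than one point of $\overline D$. Let $\xi$ be that point, or any boundary point if there is none.

Let $\delta>0$ and $B=B(\xi,\delta)$. By compactness, on $D\setminus B$ we have $cg\le g_{1-s}\le\int_0^TP_t\psi\,dt+T^{s-1}g$ for all $T$. For large $T$ this gives $g\le C(g-P_Tg)$ on $D\setminus B$. Therefore, on all of $D$,
$$
G(g\1_{D\setminus B})\le CG(g-P_Tg)=C\int_0^TP_tg\,dt\le CTg .
$$
By {\bf (G$_0$)}, $G(g\1_B)\le Cg$ outside $B(\xi,2\delta)$. Thus $Gg/g$ is bounded outside $B(\xi,2\delta)$. As $\delta$ is arbitrary, no point other than $\xi$ is slow. \qed

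For the rest of the section we assume {\bf (H)}, and we fix $\xi\in\partial D$ such that no other point is slow. By compactness and \eqref{e:Pg}, for every $\delta>0$ there is $T_\delta\ge1$ such that, for each $\beta>0$,
\begin{equation}\label{e:off}
Gg\le Cg,\qquad P_{T_\delta}g\le g/2,\qquad g_\beta\asymp g\qquad\text{on }D\setminus B(\xi,\delta).
\end{equation}

\begin{lemma}\label{l:k}
Let $\beta>0$, let $\delta>0$ satisfy $B(\xi,\delta)\cap B_0=\emptyset$, and put $\rho=\tau_{D\cap B(\xi,\delta)}$. Then
\begin{align}
g_\beta(x)&\asymp\E_x\big[(1+\rho)^{-\beta}g(W_\rho)\big],&&x\in D,\label{e:gb}\\
k_\beta(x,y)&\le Cg_\beta(x)g(y),&&|x-y|\ge2\delta,\ |y-\xi|\ge2\delta.\label{e:kb}
\end{align}
\end{lemma}

\pf The strong Markov property gives $g_\beta(x)=\E_x\int_0^\infty(1+\rho+t)^{-\beta}P_t\psi(W_\rho)\,dt$. This lies between $\E_x[(1+\rho)^{-\beta}g_\beta(W_\rho)]$ and $\E_x[(1+\rho)^{-\beta}g(W_\rho)]$. If $W_\rho\in D$, then $W_\rho\notin B(\xi,\delta)$. So \eqref{e:gb} follows from \eqref{e:off}.

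For $x,y$ as in \eqref{e:kb}, we have $k_\beta(x,y)=\E_x\int_0^\infty(\rho+t)^{-\beta}p(t,W_\rho,y)\,dt$. Here $\rho+t\ge(1+\rho)(1\wedge t)$, and $|W_\rho-y|\ge\delta$ whenever $W_\rho\in D$. Use Theorem \ref{t:heat} with $n\ge\beta$ for $t\le1$, and {\bf (G$_0$)} for $t>1$. We get $k_\beta(x,y)\le Cg(y)\,\E_x[(1+\rho)^{-\beta}g(W_\rho)]$. Now apply \eqref{e:gb}. \qed

\begin{prop}\label{p:suff}
For every pair $(K,V)$ and every $f$ that is regular harmonic in $D\cap V$,
$$
f\asymp J(f)\,g_{1-s}\quad\text{on }D\cap K,\qquad\text{where }J(f):=\int_Df\,g_{1+s}.
$$
\end{prop}

\pf Regular harmonicity passes to open subsets, and $J(f)$ does not depend on the pair. Covering $K$ by small closed balls and shrinking $V$, we may therefore assume that either $K$ is a ball centered at $\xi$ or $\xi\notin\overline V$. We may also assume that $f$ is bounded, since $f$ is the increasing limit of the regular harmonic functions $x\mapsto\E_x(f\wedge n)(Y^D_{\tau^Y_U})$. We use the notation of Section \ref{s:ce}, with $r$ so small that $B(\xi,r)\cap B_0=\emptyset$. Let $x\in D\cap K$.

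\medskip\noindent{\it Lower bound.}
Let $F$ be the set from Lemma \ref{l:stay}. By \eqref{e:o}, $o_t(v)\ge c\,t^{s-1}v^{-1-s}$ for $t,v\ge1$. For $z\in F$ we have $p(1,z,\cdot)\ge c\psi$, so $P_{1+a}f(z)\ge c\int fP_a\psi$. Hence
\begin{equation}\label{e:PhiF}
\Phi_f(t,z)\ge c\,t^{s-1}J(f),\qquad t\ge1,\ z\in F .
\end{equation}
Let $\rho=\tau_{D\cap B(\xi,r)}$. Up to time $\rho$ the path stays within distance $2r$ of $x$. By \eqref{e:off} and Lemma \ref{l:stay}(b), given the path up to $\rho$, the event $\{\rho+T_r<\tau_U,\ W_{\rho+T_r}\in F\}$ has probability at least $cg(W_\rho)$. Apply Lemma \ref{l:overshoot}(a) at the time $(\rho+T_r)\wedge\tau_U$. With \eqref{e:PhiF} and \eqref{e:gb} we obtain
$$
f(x)\ge cJ(f)\,\E_x\big[(1+\rho)^{s-1}g(W_\rho)\big]\ge cJ(f)\,g_{1-s}(x).
$$

\medskip\noindent{\it Upper bound.}
By \eqref{e:o}, $\Phi_f(t+a,w)\le Ca^{s-1}f^*(w)$. In both cases $A$ is at positive distance from $\xi$ and from $K$. So \eqref{e:kb} with $\beta=1-s$ shows that \eqref{e:M} holds with $M=Cg_{1-s}(x)$. By Lemma \ref{l:last},
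\begin{equation}\label{e:up1}
f(x)\le Cg_{1-s}(x)\int f^*\,d\omega .
\end{equation}

Next we show that $f^*$ has the classical mean value property in $U_4$. From \eqref{e:o} and $u*\overline\mu=1$ we get $\int_0^t\overline\mu(a)o_{t-a}(v)\,da=\overline\mu(v)-\overline\mu(t+v)$. Let $y\in U_4$, and split the integral in $f^*(y)=\E_y\int_0^\infty\overline\mu(a)f(W^D_a)\,da$ at $\tau$. By \eqref{e:rep} and the Markov property,
$$
f^*(y)=\E_y\int_0^\tau\overline\mu(a)\Phi_f(\tau-a,W_\tau)\,da+\E_y\int_0^\infty\overline\mu(\tau+v)P_vf(W_\tau)\,dv=\E_yf^*(W_\tau).
$$
Hence $\int f^*d\omega\le\int_Dgf^*=\int_Df\,R_{1-s}g$. By \eqref{e:Rg} and \eqref{e:off}, the function $R_{1-s}g$ is bounded on $D$ and is at most $C(\delta)g_{1+s}$ outside $B(\xi,\delta)$. So \eqref{e:up1} gives, for every $\delta>0$,
\begin{equation}\label{e:up2}
f(x)\le C_1\,g_{1-s}(x)\Big(C(\delta)J(f)+\int_{B(\xi,\delta)}f\Big),\qquad x\in D\cap K,
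\end{equation}
where $C_1$ does not depend on $\delta$. It remains to remove the last integral.

\medskip\noindent{\it Case 1: $K$ is a ball centered at $\xi$.}
Choose $\delta$ with $B(\xi,\delta)\subset K$ and $C_1\int_{B(\xi,\delta)}g_{1-s}\le1/2$. Integrate \eqref{e:up2} over $D\cap B(\xi,\delta)$. Since $f$ is bounded, we may absorb the last term and get $\int_{B(\xi,\delta)}f\le C(\delta)J(f)$.

\medskip\noindent{\it Case 2: $\xi\notin\overline V$.}
Choose $\delta$ with $B(\xi,2\delta)\cap V=\emptyset$. Write $f=f_1+f_2$, where $f_2(y)=\E_y(f\1_{B(\xi,\delta)})(Y^D_{\tau^Y_U})$. The function $f_1$ is regular harmonic in $U$ and vanishes on $B(\xi,\delta)$. So \eqref{e:up2} gives $f_1(x)\le CJ(f)g_{1-s}(x)$.

The process can pass from $U$ to $B(\xi,\delta)$ only by a jump. By \eqref{e:kb}, $k_{1+s}(y,z)\le Cg(y)g_{1+s}(z)$ for $y\in U$ and $z\in D\cap B(\xi,\delta)$. The L\'evy system formula, \eqref{e:Rg} and \eqref{e:off} now give
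$$
f_2(x)=c\,\E_x\int_0^{\tau^Y_U}\!\!\int_{B(\xi,\delta)}k_{1+s}(Y^D_t,z)f(z)\,dz\,dt\le CJ(f)R_sg(x)\le CJ(f)\,g_{1-s}(x).
$$
This completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:stable}.}
Necessity is Proposition \ref{p:nec}. Sufficiency and the rate follow from Proposition \ref{p:suff} and \eqref{e:Rg}. If there is no slow point, then $g_{1-s}\asymp g$ by Lemma \ref{l:life}. Conversely, if $g_{1-s}\asymp g$, then Theorem \ref{t:main}(c) holds, and so does {\bf (L)}. \qed

\section{Applications and examples}\label{s:ex}

\noindent{\bf Proof of Corollary \ref{c:domains}.}
(i) Condition {\bf (H)} holds in H\"older domains \cite{BBB} and in John domains; for the formulation used here see \cite{Ai08,Ai15}. Domains of both kinds are intrinsically ultracontractive \cite{BB92,Ai15}. This means that $p(t,x,y)\asymp\varphi_1(x)\varphi_1(y)$ for each fixed $t$, where $\varphi_1$ is the first Dirichlet eigenfunction. Then $g\ge\int_1^2P_t\psi\,dt\ge c\varphi_1$, while $g\le C\varphi_1$ by \eqref{e:dom}. Since $G\varphi_1=\varphi_1/\lambda_1$, condition {\bf (L)} follows. Apply Theorem \ref{t:main}.

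(ii) By \cite{CM}, in a planar domain $\Omega$ of finite area we have $G^\Omega h\le C|\Omega|h$ for every positive harmonic function $h$. Take $\Omega=D\setminus\overline{B_0}$ and $h=g$. Since $Gg\le Cg$ on $\overline{B_0}$,
$$
Gg(x)=G^\Omega g(x)+\E_x\,Gg(W_{\tau_\Omega})\le Cg(x).
$$
So {\bf (L)} always holds in the plane.

(iii) By conformal invariance,
$$
G(x,y)=\frac1{4\pi}\log\Big(1+\frac{Q}{|\Psi(x)-\Psi(y)|^2}\Big),\qquad Q:=(1-|\Psi(x)|^2)(1-|\Psi(y)|^2).
$$
Hence $g\asymp1-|\Psi|$ and $Q\asymp g(x)g(y)$. Put $\eta=|\Psi(x)-\Psi(y)|$. As $Q\le1$, the ratio $4\pi G(x,y)/Q$ lies between $\log(1+\eta^{-2})$ and $\eta^{-2}$. So {\bf (G$_0$)} holds if and only if, for every $r>0$, $\eta$ is bounded below on $\{|x-y|\ge r\}$. This is uniform continuity of $\Psi$. In a Jordan domain it follows from Carath\'eodory's theorem. \qed

The first example, in the spirit of the counterexample in \cite{CM}, shows that all cases of Theorem \ref{t:stable} occur.

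\begin{example}\label{ex:horns}\rm
Let $d\ge3$. Take a smooth simple curve $\gamma:[0,\infty)\to\R^d$, parametrized by arclength, with $\gamma(t)\to\xi$. Call the tube around $\gamma$ with a smooth radius function $\kappa(t)\to0$ a \emph{horn with tip} $\xi$ if $|\kappa'|+\kappa|\gamma''|\le1/100$, the tube of radius $10\kappa$ is embedded, and
$$
\int_0^\infty\kappa(t)\,dt=\infty .
$$
Horns exist. Inside a cube of side $a$, a tube of small constant radius $\kappa$ can be wound back and forth so that its length is of order $a^d\kappa^{1-d}$. Its contribution to the integral is of order $a^d\kappa^{2-d}$, which exceeds $1$ for small $\kappa$. Do this in a sequence of cubes shrinking to $\xi$, and join consecutive tubes by tapered pieces.

Let $D$ be a ball with one or two disjoint horns attached, with distinct tips, so that $\partial D$ is locally Lipschitz away from the tips. We take $B_0$ inside the ball.

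\emph{Condition {\bf (H)} holds.} Let $|x-y|\ge r$ with $r$ small. If $x$ is within $r/10$ of a tip $\xi$ and $\rho=\tau_{D\cap B(\xi,r/10)}$, then $G(x,y)=\E_xG(W_\rho,y)$ and $\E_xg(W_\rho)\le g(x)$. The same applies to $y$. So it suffices to check {\bf (G$_0$)} for points at distance at least $r/10$ from the tips. There it follows from the BHP in Lipschitz domains, as in the proof of Lemma \ref{l:green}.

\emph{Each tip is slow.} Let $t$ be large and let $y$ lie in the cross-section at $t$, with $|y-\gamma(t)|<\kappa(t)/2$. Harnack's inequality and the scale invariant BHP in Lipschitz domains give
$$
G(\cdot,y)\,g(y)\ge c\,\kappa(t)^{2-d}g
$$
on the cross-section at $t+2\kappa(t)$. By the maximum principle this extends to all points beyond that cross-section. Integrating in $y$ shows that $Gg(\gamma(t'))/g(\gamma(t'))\ge c\int_{t_0}^{t'-1}\kappa(t)\,dt$ for a fixed large $t_0$. The right side tends to infinity with $t'$.

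\emph{No other point $Q$ is slow.} Let $\Omega$ be a Lipschitz domain of the form $D\cap V$, with $V$ a small neighborhood of $Q$. Let $B$ be a ball centered at $Q$ with $\overline B\subset V$. Near $Q$, {\bf (G$_0$)} bounds both $G(g\1_{D\setminus B})$ and $(G-G^\Omega)(g\1_B)$ by $Cg$. Also $G^\Omega g\le Cg$, because conditioned lifetimes are bounded in Lipschitz domains \cite{Cr}.

With one horn, the spectral fractional Laplacian therefore satisfies the BHP, but with a rate that is not comparable to the Brownian one. With two horns its BHP fails for every $s\in(0,1)$, although the classical BHP holds.
\end{example}

\begin{example}\label{ex:poisson}\rm
Let $S$ be a Poisson process. A regular harmonic function in $U$ satisfies $f=P_1f$ there. So $Y^D$ satisfies the BHP with rate $g$ in every intrinsically ultracontractive domain. Twisted H\"older domains of order $\alpha>1/3$ are intrinsically ultracontractive \cite{BB92}, and hence satisfy {\bf (L)}. For $\alpha<1/2$ some of them violate {\bf (H)} \cite{BB91}. Thus the subordinator in Theorem \ref{t:main}(e) cannot be arbitrary.
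\end{example}

\end{document}
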